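# DC and AC Josephson Current through a Biased Luttinger Liquid to All Orders in Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum wire of repulsively interacting spin-1/2 electrons with tunnel contacts to two superconductors a distance $d$ apart. Each superconductor is biased with respect to the wire. The Josephson current of this system has been calculated in the lowest order in tunneling. We show that this order fails in a long wire at any nonzero bias. For weak contacts we sum the entire tunneling series and bound the remainder.

Even at zero temperature, the algebraic decay with $d$ is multiplied by an exponential. We obtain the exponent in closed form. It depends only on the DC Andreev currents, the interaction parameter and the velocities of charge and spin.

The AC amplitude oscillates with voltage because of spin-charge separation. When the two contacts carry equal DC currents, the charge and spin signals are damped equally, so the oscillations keep their relative depth. After $N$ periods the signal is reduced at least by the factor $\exp(-2NG/G_0)$, where $G$ is the DC subgap conductance and $G_0=e^2/2\pi\hbar$. The DC supercurrent of a biased wire is damped in the same way.

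## I. Introduction

The Josephson current through a quantum wire probes the coherent propagation of two interacting electrons. Fazio, Hekking and Odintsov [1] calculated it for a Luttinger liquid with two tunnel contacts, in the lowest nonvanishing order. They found a critical current that falls as a power of $d$ at zero temperature. They also predicted that the AC amplitude oscillates with voltage, because charge and spin cross the wire in different times.

Most later work concerns equilibrium. Perfect interfaces were treated by Maslov *et al.* [2], and the flow between normal and Andreev reflection by Affleck, Caux and Zagoskin [3]. Caux, Saleur and Siano [4] obtained the ground-state current for arbitrary contacts at special values of the interaction. The AC effect has been studied for adiabatic contacts [5] and, in lowest order, for a spin-incoherent wire [6]. We know of no treatment of biased tunnel contacts beyond that order.

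Weak tunneling does not by itself justify the lowest order at finite bias. Each contact transfers real Cooper pairs at some rate $\gamma$, and about $\gamma d/v_F$ such events occur while one pair crosses the wire. The oscillations of Ref. [1] require $eVd/\hbar v_F\gg1$, which is where this number can become large.

It is known from other systems that random transfers of fractionalized charge cause dephasing, at a rate set by their counting statistics. This was found for interferometers and quantum wires [7,8], and for anyon colliders and interferometers [9]. Closest to our problem is the real-time instanton calculation of Ngo Dinh, Bagrets and Mirlin [10] for a biased wire with an impurity. Dephasing of the supercurrent by Coulomb fluctuations in diffusive metals was studied in Ref. [11].

In this paper we obtain the corresponding result for the Josephson current. Here the two contacts that carry the signal also produce the noise, and charge and spin propagate separately. We do not select a class of diagrams or assume Poisson statistics. Every term of the series is either summed or bounded.

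Section II defines the model. Section III gives the general expression for the current, and Sec. IV derives it. Sections V and VI apply it to the AC and DC effects. Section VII discusses its range of validity.

## II. The Spin-1/2 Luttinger Liquid with Two Contacts

We take the infinite wire of Ref. [1], with $g_\sigma=2$, $0<g_\rho<2$ and $v_\rho>v_\sigma$. In Ref. [1], $v_j=2v_F/g_j$. We set $\hbar=k_B=1$ and measure energies in units of the cutoff, which is of the order of the gap $\Delta$. Lengths are in units of $v_F$ divided by the cutoff. We write

$$
h_\rho=1/g_\rho,\qquad h_\sigma=1/2,\qquad h=h_\rho+h_\sigma>1,\qquad \tau_j=d/v_j .
$$

For $d\gg v_F/\Delta$ and subgap voltages, the two electrons of a pair tunnel simultaneously [1]. Our model is the resulting pair Hamiltonian,

$$
H_T(t)=\sum_{i=1,2}\mu_i\sum_{q,p=\pm1}e^{-iq\chi_i(t)}O_{qp}(x_i),\qquad O_{qp}=e^{2i(q\phi_\rho+p\theta_\sigma)} . \tag{1}
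$$

The contacts are at $x_1=0$ and $x_2=d$, and $\mu_i$ is proportional to the conductance of junction $i$. The operator $O_{+,p}$ adds a pair to the wire, and $p$ tells which spin moves to the right. The phases are $\chi_i(t)=\chi_i(0)+\omega_it$ with $\omega_i=2eV_i$, where $V_i$ is measured from the wire. As in Ref. [1], normal backscattering is neglected.

There are four chiral channels $c=(j,\pm)$, with $h_c=h_j$ and $\tau_c=\pm\tau_j$. We call an operator $O_{qp}$ a *vertex*. Its charge $q^c=q^j$ is $q$ in the two charge channels and $p$ in the two spin channels. A vertex at time $t$ has light-cone coordinates $u^c=t$ at contact 1 and $u^c=t-\tau_c$ at contact 2.

An equilibrium average of vertices vanishes unless $\sum q=\sum p=0$. In that case, with $u_{ab}=u_a-u_b$,

$$
\langle O_1\cdots O_m\rangle=\prod_{a<b}\prod_c\big[(1+iu^c_{ab})S(u^c_{ab})\big]^{h_cq^c_aq^c_b},\qquad
S(u)=\prod_{n\ge1}\Big[1+\frac{u^2}{(1+n/T)^2}\Big]. \tag{2}
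$$

The thermal factor obeys $|(\ln S)'|\le\pi T$, and $S=1$ at $T=0$.

We switch on the contacts at time $-t_0$, with the wire in equilibrium. At time $0$ we measure the current into the second superconductor,

$$
\hat I=2ie\mu_2\sum_{q,p}q\,e^{-iq\chi_2(0)}O_{qp}(d).
$$

Its Keldysh expansion is

$$
I=2e\sum_{m}\frac1{(m-1)!}\sum_{\{i,q,p,s\}}iq_0\mu_2e^{-iq_0\chi_2(0)}\int_{-t_0}^0\prod_{a=1}^{m-1}\Big[-is_a\mu_{i_a}e^{-iq_a\chi_{i_a}(t_a)}dt_a\Big]\,W, \tag{3}
$$

$$
W=\prod_{t_a>t_b}\prod_c\big[(1+is_bu^c_{ab})S(u^c_{ab})\big]^{h_cq^c_aq^c_b}. \tag{4}
$$

Vertex $0$ is the current operator, and $s_a=+1$ or $-1$ labels the forward or backward branch. Only neutral configurations occur. The series converges absolutely because $|W|\le1$.

We group the terms by the net charge $n=\sum q$ at contact 1:

$$
I=\sum_nI_ne^{-in\chi},\qquad \chi=\chi_1(0)-\chi_2(0).
$$

Here $I_0$ is the DC Andreev current and $I_1=I_{-1}^*$ is the Josephson amplitude.

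## III. The Current to All Orders in Tunneling

The result involves three quantities. The first is the pair propagator between the contacts,

$$
\Pi(t)=\prod_c\big\{[1+i(t-\tau_c)]\,S(t-\tau_c)\big\}^{-h_c}. \tag{5}
$$

The second is the rate of Andreev events at contact $i$, together with their direction:

$$
\gamma_i=\frac{4\pi\mu_i^2}{\Gamma(2h)}\,|\omega_i|^{2/g_\rho}e^{-|\omega_i|},\qquad \epsilon_i=\operatorname{sign}\omega_i . \tag{6}
$$

The third is the dephasing exponent. With $\lambda=2\pi/g_\rho$ and the step function $\Theta$,

$$
\Phi(t)=\sum_{i}\gamma_i\int_0^{t_0}dt'\,[1-\xi_i(t,t')], \tag{7}
$$

$$
\begin{aligned}
\xi_1&=\exp\{i\epsilon_1\lambda[\Theta(t'-t)-\Theta(t'-\tau_\rho)]+i\pi[\Theta(t'-t)-\Theta(t'-\tau_\sigma)]\},\\
\xi_2&=\exp\{i\epsilon_2\lambda[\Theta(t'-t-\tau_\rho)-1]+i\pi[\Theta(t'-t-\tau_\sigma)-1]\}.
\end{aligned} \tag{8}
$$

**Result.** *Fix $g_\rho$, the velocities and a number $M\ge2$. Put $\mu=\max(\mu_1,\mu_2)$ and assume*

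$$
2\tau_\sigma\le t_0\le M\tau_\sigma,\qquad T\tau_\sigma\le M,\qquad \mu^2d\le(\ln d)^{1/2}. \tag{9}
$$

*Then, as $d\to\infty$ and uniformly in $\omega_1$ and $\omega_2$, the full series (3) gives*

$$
I_0=-2e\epsilon_2\gamma_2+O\big(\mu^2d^{-\delta+o(1)}\big), \tag{10}
$$

$$
I_1=-8ie\mu_1\mu_2\int_0^{t_0}dt\;e^{i\omega_1t}\,e^{-\Phi(t)}\,\operatorname{Im}\Pi(t)+O\big(\mu^2d^{-\alpha-\delta+o(1)}\big), \tag{11}
$$

*where*

$$
\alpha=\min(2h_\rho,\,h_\rho+1),\qquad \delta=\frac{2h_\rho}{1+2h_\rho}=\frac{2}{2+g_\rho}.
$$

Setting $\Phi=0$ and $t_0=\infty$ in Eq. (11) gives the lowest-order current of Ref. [1], written as a retarded response. Condition (9) allows $\Phi$ to be of order one or to grow without bound. In that regime infinitely many orders in tunneling contribute.

Equation (11) describes a pair that enters the wire at time $-t$ and leaves at time $0$. An Andreev event at time $-t'$ launches a charge front and a spin front in each direction. The charge front shifts the phase of a pair operator by $\lambda$, and the spin front shifts it by $\pi$. The factor $\xi_i$ is the difference between the shifts seen at entry and at exit.

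For free electrons, $\lambda=\pi$ and the two fronts coincide. Then $\xi_i=1$ and there is no dephasing.

## IV. Summation of the Tunneling Series

Below, $C$ and $c_k$ are positive constants that depend only on $g_\rho$, the velocities and $M$. We write $|u|_*=(1+u^2)^{1/2}$.

*a. Terms of very high order.*

The modulus $|W|$ does not depend on the branch indices. It is largest at $T=0$, because for a neutral set

$$
\sum_{a<b}q_aq_b\ln S(u_{ab})=-\int_0^\infty\frac{dE}{E}\,\frac{e^{-E}}{e^{E/T}-1}\Big|\sum_aq_ae^{iEu_a}\Big|^2\le0 .
$$

At $T=0$, $|W|$ is the average of $\prod_a e^{i(q_a\varphi+p_a\vartheta)}$ over classical Gaussian fields $\varphi$ and $\vartheta$. Each field is a sum of two independent chiral parts with covariance $h_c\int_1^\infty dy\,y/(y^2+u^2)$. The upper limit is understood as a cutoff sent to infinity.

Let $\mathcal A_m$ be the sum of the moduli of all terms of Eq. (3) with $m$ vertices. For $z>0$,

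$$
\sum_mz^{m-1}\mathcal A_m\le C\mu\,\langle e^X\rangle,\qquad X=8z\sum_i\mu_i\int_{-t_0}^0dt\,\cos\varphi(x_i,t)\cos\vartheta(x_i,t).
$$

We bound $\langle e^X\rangle$ by a martingale argument of the kind used in Ref. [12]. Averaging $X$ over the scales below $y$ removes those scales from the fields and multiplies $X$ by $y^{-h}$. As $y$ decreases from $\infty$ to $1$, this average is a continuous martingale that runs from $0$ to $X$.

Since $\int du\,y/(y^2+u^2)=\pi$, its quadratic variation is at most $Cz^2\mu^2t_0\int_1^\infty y^{-2h}dy$. Hence $\langle e^X\rangle\le\exp(Cz^2\mu^2d)$.

Now choose

$$
m_0=\frac{\ln d}{(\ln\ln d)^{1/2}},\qquad z^2=\frac{m_0}{\mu^2d}.
$$

Condition (9) then makes $\sum_{m>m_0}\mathcal A_m$ smaller than $\mu^2$ times any inverse power of $d$. From here on, $m\le m_0$. For such $m$, a factor $2^{Cm^2}(Cm\ln d)^{Cm}$ is $d^{o(1)m}$, and a factor $e^{C\mu^2d}$ is $d^{o(1)}$.

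*b. Andreev events and the core.*

Define the separation of two vertices by $r_{ab}=\min_c|u^c_{ab}|_*$. An *$r$-cluster* is a connected component of the graph that joins vertices with $r_{ab}\le r$.

A *dipole* is a pair of vertices at the same contact with opposite $q$ and opposite $p$. We call it *regular* if it is an $r$-cluster for every $r$ between

$$
\ell=d^{1-\delta}\qquad\text{and}\qquad L=\ell\ln^3d .
$$

The vertices outside the regular dipoles form the *core*. The core is neutral. Considered on its own, it contains no regular dipole.

Let $D$ be a regular dipole of duration $w_D$, and let $b$ be another vertex at separation $r_{Db}$ from it. The two vertices of $D$ have opposite charges. The modulus of their joint interaction with $b$ is therefore $1+O(|w_D|/r_{Db})$. This estimate includes the thermal factors, since $T\le C/r_{Db}$.

In the phase of that interaction we replace each $\arctan u$ by $(\pi/2)\operatorname{sign}u$, with error $O(1/r_{Db})$. After this replacement, an ordered pair of vertices $(a,a')$ contributes the phase

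$$
\pi s_{a'}\sum_jh_jq^j_aq^j_{a'}\,\Theta\big(t_a-t_{a'}-|x_a-x_{a'}|/v_j\big). \tag{12}
$$

Both vertices of a regular dipole lie on the same side of every light cone of the other vertices. The phases (12) therefore cancel when $a$ is summed over a regular dipole. They also cancel when $a'$ is summed over a regular dipole whose vertices lie on the same branch. Thus

$$
W=W_{\rm core}\prod_DW_D\,\xi_D\;[1+O(\eta)],\qquad \eta=\sum_D\sum_{b\notin D}\frac{|w_D|_*}{r_{Db}}\le\frac{Cm^2\ell}{L}=o(1). \tag{13}
$$

Here $W_{\rm core}$ and $W_D$ are given by Eq. (4) for the core and the dipole alone. The factor $\xi_D$ is $1$ if $D$ lies on one branch or contains vertex $0$. Otherwise

$$
\xi_D=\exp\Big[2\pi i\sum_{b\in\rm core}\sum_jh_jq_D^jq_b^j\,\Theta\big(t_b-t_D-|x_b-x_D|/v_j\big)\Big], \tag{14}
$$

where $q^j_D$ are the charges of the forward vertex of $D$.

We have $|W_D|\le|w_D|_*^{-2h}$ with $2h>2$. The sum of the moduli over any number of dipoles is therefore at most $e^{C\mu^2d}=d^{o(1)}$. It remains to estimate the core.

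*c. Cores with four or more vertices.*

For $I_1$, the core has an odd number of vertices at each contact. Let $B_m$ be the integral of $|W_{\rm core}|$ over such cores with $m$ vertices, one time being held fixed. We show that

$$
B_m\le d^{\,m/2-1-\alpha-\delta_m+o(1)m},\qquad \delta_m=\max(\delta,c_0m),\qquad 4\le m\le m_0 . \tag{15}
$$

*Matchings.* We use a standard device for Coulomb gases; see, for example, Ref. [13]. In channel $c$, take the closest pair $(a,b)$ of opposite charges. A third vertex $k$ with the sign of $a$ interacts with this pair through

$$
\frac{|u_{ak}|_*}{|u_{bk}|_*}\le\frac{|u_{ab}|_*+|u_{bk}|_*}{|u_{bk}|_*}\le2 .
$$

The same bound holds for the other sign. Removing the pair and repeating gives, in each channel, a perfect matching $\mathcal M_c$ of opposite charges with

$$
|W_{\rm core}|\le2^{Cm^2}\prod_c\prod_{(a,b)\in\mathcal M_c}|u^c_{ab}|_*^{-h_c}. \tag{16}
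$$

*Scales.* Call an edge of $\mathcal M_c$ *long* at scale $r$ if $|u^c_{ab}|_*>r$. Let $E(r)$ be the sum of $h_c$ over all long edges, and let $N(r)$ be the number of $r$-clusters. The product in Eq. (16) equals $\exp[-\int_1^\infty E(r)\,dr/r]$.

A minimal spanning tree for the separations $r_{ab}$ has $N(r)-1$ edges longer than $r$. The product of its edge lengths is therefore $\exp\int_1^\infty(N-1)\,dr/r$. Multiply and divide the integrand by this product. There are $m^{m-2}$ trees, and each edge gives $\int dt/r_{ab}\le C\ln d$. Hence

$$
B_m\le d^{o(1)m}\,\sup\,\exp\int_1^\infty\big[N(r)-1-E(r)\big]\frac{dr}{r}, \tag{17}
$$

where the supremum is over cores.

Put $r_*=c_1d/m$, with $c_1$ so small that $mr_*<|\tau_c-\tau_{c'}|$ for all $c\ne c'$. The scales above $r_*$ contribute at most a factor $(Cm)^m$ to Eq. (17).

*Clusters.* Let $r\le r_*$. Give half of the weight $h_c$ of each long edge to each of its ends. Let $E_K$ be the total received by a cluster $K$, and put $f_K=|K|/2-1+E_K\ge0$. Then

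$$
N-1-E=m/2-1-\sum_Kf_K .
$$

Short edges stay inside clusters. This gives three estimates.

(i) *If $|K|$ is odd, then $f_K\ge h_\rho+(|K|-1)/2$.* Indeed, each of the four channels has a long end in $K$.

(ii) *If $|K|$ is even and $K$ has an odd number of vertices at contact 1, then $f_K\ge h_\rho+|K|/2$.*

To see this, suppose that two channels $c$ and $c'$ have no long end in $K$. Their edges then split $K$ into alternating cycles. Along a $c$-edge, the time changes by $\tau_c$ from contact 1 to contact 2, by $-\tau_c$ in the opposite direction, and by $0$ within a contact. Each of these holds up to an error of at most $r$.

Let $k$ be the net number of crossings from 1 to 2 made by the $c$-edges of a cycle. The $c'$-edges make $-k$ crossings. The cycle closes, so $|k|\,|\tau_c-\tau_{c'}|\le mr$, which forces $k=0$. Every cycle thus has an even number of $c$-edges between the contacts, and hence an even number of vertices at contact 1. This contradicts the assumption on $K$.

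At least three channels therefore have long ends in $K$, at least two each. Since $h_\rho>h_\sigma$, we get $E_K\ge h_\rho+1$, which proves (ii).

(iii) *If $|K|$ is even and $K$ is not a dipole, then $f_K\ge\max(1,|K|/4)$.*

For $|K|\ge4$ this follows from the definition. For a pair on different contacts it follows from (ii). A pair on one contact that is not a dipole has equal $q$ or equal $p$. Its four ends in the corresponding two channels are then long, so $E_K\ge1$.

Now define $F(r)=\sum_Kf_K-\alpha$. Let $m'(r)$ be the number of vertices in clusters that are not dipoles.

Any family of clusters with an odd number of vertices at each contact contains either two odd clusters or a cluster of type (ii). These contribute at least $\alpha$, so $F\ge0$.

If $m'\ge4$, then either one of those clusters exceeds its minimal size, or there are further clusters that are not dipoles. By (i)–(iii), both cases add at least $1$. Those estimates also give $\sum_Kf_K\ge m'/4$. Therefore

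$$
F\ge1\ \text{ if } m'\ge4,\qquad\text{and}\qquad F\ge c_2(m'-2)\ \text{ always.} \tag{18}
$$

*Integration over scales.* Take $r\le\ell$ and $L\le r'\le r_*$. A dipole that is an $r$-cluster and a dipole that is an $r'$-cluster cannot share a vertex. If they did, they would coincide and be regular.

All these dipoles together cover at most $m-2$ vertices, because each contact has an odd number. Hence $m'(r)+m'(r')\ge m+2$, and Eq. (18) gives $F(r)+F(r')\ge c_2(m-2)$. Both ranges of scales have logarithmic length proportional to $\ln d$. It follows that

$$
\int_1^{r_*}F\,\frac{dr}{r}\ge c_0m\ln d .
$$

To obtain the exponent $\delta$, we distinguish two cases.

- If $m'(r')\ge4$ for all $r'$ in $[L,r_*]$, the integral is at least $\ln(r_*/L)=[\delta-o(1)]\ln d$.
- Otherwise some $r'$-cluster is a dipole. It is not regular, so at every $r\le\ell$ it splits into two single vertices, which contribute $2h_\rho$. The other clusters still contribute at least $\alpha$. The integral is then at least $2h_\rho\ln\ell=\delta\ln d$.

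Inserting these bounds in Eq. (17) proves Eq. (15).

A core containing vertex $0$ contributes at most $(C\mu)^mB_m\,d^{o(1)}$ to $I_1$. If vertex $0$ lies in a regular dipole, there is an extra factor $C\mu^2t_0=d^{o(1)}$. Summing over $m\ge4$ gives $O(\mu^2d^{-\alpha-\delta+o(1)})$, which is the remainder in Eq. (11).

*d. Cores with two vertices.*

Such a core has one vertex at each contact. From Eq. (5),

$$
\int_0^{t_0}|\Pi(t)|\,dt\le Cd^{-\alpha}\ln d . \tag{19}
$$

We first drop the term $O(\eta)$ in Eq. (13). Each summand of $\eta$ replaces one free time integration, of order $d$, by $\int dt/r\le C\ln d$. The accompanying moment $\int dw\,|w|_*^{1-2h}$ is finite. The error is therefore $\mu^2d^{-\alpha-1+o(1)}$.

Suppose that vertex $0$ lies in a regular dipole. Neither $W_{\rm core}$ nor any $\xi_D$ depends on the branch of the later core vertex. Its factor $-is$ in Eq. (3) then sums to zero, so these terms cancel.

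There remain the cores that consist of vertex $0$, with $q=-1$, and a vertex with $q=+1$ at contact 1 and time $-t$. Summing over $p$ and over the branch of the second vertex gives the weight

$$
-8ie\mu_1\mu_2\,e^{i\omega_1t}\operatorname{Im}\Pi(t).
$$

Next we remove the restrictions on the dipoles. The relative errors, measured against Eq. (19), are as follows.

- Allowing durations above $\ell$ costs $\ell^{1-2h}=d^{-\delta}$ per dipole.
- Allowing separations below $L$, and ignoring the ends of the time window, costs $L/d=d^{-\delta+o(1)}$ for each pair of objects.
- Setting $S(w_D)=1$ costs $O(1/d)$ per dipole.

With $k$ dipoles these errors carry the weight $k^2(C\mu^2d)^k/k!$. Their sum lies within the remainder of Eq. (11). The same is true of the terms added by extending the sum over $k$ to infinity.

The dipoles are now independent. Consider one at contact $i$ and time $-t'$, and use

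$$
\int dw\,\frac{e^{i\omega w}}{(1+iw)^{\nu}}=\frac{2\pi}{\Gamma(\nu)}\,\omega^{\nu-1}e^{-\omega}\,\Theta(\omega). \tag{20}
$$

If its vertices lie on opposite branches, its weight is

$$
\mu_i^2\sum_{q,p}\xi_D\int dw\,e^{iq\omega_iw}(1+iw)^{-2h}=\gamma_i\,\xi_i(t,t').
$$

Only $q=\epsilon_i$ contributes. Since $h_\sigma=1/2$, the factor (14) does not depend on $p$, and it reduces to Eq. (8).

If its vertices lie on the same branch, the forward and backward half-line integrals combine to $-\gamma_i$. The sum over the number of dipoles, with weight $1/k!$, is therefore $e^{-\Phi(t)}$. This proves Eq. (11).

*e. The DC component.*

For $I_0$, the core has an even number of vertices at each contact. We put $F=\sum_Kf_K$. Estimates (i) and (iii) give $F\ge\max(1,m'/4)$ whenever $m'>0$, and now $m'(r)+m'(r')\ge m$. The argument of part *c* then yields Eq. (15) with $\alpha$ replaced by $0$, for every $m\ge2$.

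Nonempty cores thus contribute $O(\mu^2d^{-\delta+o(1)})$. If the core is empty, every $\xi_D$ equals $1$, and all dipoles cancel except the one containing vertex $0$. By Eq. (20) its weight is $-2e\epsilon_2\gamma_2$. The errors are bounded as in part *d*, which proves Eq. (10).

## V. AC-Josephson Effect

For $V_1\ne V_2$ the current $I_1e^{-i\chi}+\text{c.c.}$ oscillates at the frequency $2e(V_1-V_2)$. We take $T=0$ and fix $\omega_1>0$. Reversing both voltages changes $I_1$ into $-I_1^*$.

The integral (11) is dominated by the arrival times $\tau_\rho$ and $\tau_\sigma$. Near $\tau_j$, the singular factor of $\Pi$ is $[1+i(t-\tau_j)]^{-h_j}$. The other factors vary slowly, and $\Phi$ is continuous and piecewise linear with slope $d^{-1+o(1)}$.

We freeze these slow factors at $t=\tau_j$ and use Eq. (20). Two integrations by parts show that the relative error is $d^{-1+o(1)}$. The end points and the remaining kinks of $\Phi$ contribute $O(\mu^2d^{-2h+o(1)})$. Within the remainder of Eq. (11), we obtain

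$$
I_1=-8\pi e\mu_1\mu_2e^{-\omega_1}\sum_{j=\rho,\sigma}\frac{\omega_1^{h_j-1}}{\Gamma(h_j)}\,P_j\,e^{i\omega_1\tau_j-\Phi_j}, \tag{21}
$$

$$
P_\rho=\frac{e^{-i\pi h_\rho/2}}{(2\tau_\rho)^{h_\rho}(\tau_\sigma^2-\tau_\rho^2)^{1/2}},\qquad
P_\sigma=\frac{e^{-i\pi(h_\rho+1/4)}}{(2\tau_\sigma)^{1/2}(\tau_\sigma^2-\tau_\rho^2)^{h_\rho}} .
$$

The two terms fall as $d^{-1-1/g_\rho}$ and $d^{-1/2-2/g_\rho}$. For contacts of comparable strength, the charge term exceeds the remainder for all $0<g_\rho<2$. The spin term exceeds it for $g_\rho>2\sqrt2-2\approx0.83$. Statements below about the spin term refer to that range.

To find $\Phi_j=\Phi(\tau_j)$, take $\tau_\rho\le t\le\tau_\sigma$ in Eq. (7):

$$
\Phi(t)=\gamma_1\big[(t-\tau_\rho)(1-e^{-i\epsilon_1\lambda})+2(\tau_\sigma-t)\big]+\gamma_2\big[(t+\tau_\rho)(1+e^{-i\epsilon_2\lambda})+2(\tau_\sigma-\tau_\rho)\big].
$$

It follows that

$$
\Phi_\rho=2(\gamma_1+\gamma_2)(\tau_\sigma-\tau_\rho)+2\gamma_2\tau_\rho\,(1+e^{-i\epsilon_2\lambda}), \tag{22}
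$$

$$
\Phi_\sigma-\Phi_\rho=(\tau_\sigma-\tau_\rho)\big[\gamma_2(1+e^{-i\epsilon_2\lambda})-\gamma_1(1+e^{-i\epsilon_1\lambda})\big]. \tag{23}
$$

The switching time $t_0$ has dropped out. The first term of Eq. (22) comes from spin-charge separation alone. The second comes from the fractional phase $\lambda$. By Eq. (10) and its analog for contact 1, the rates $\gamma_i$ are the DC currents divided by $2e$. The exponents therefore contain no adjustable parameter.

*a. The case $\gamma_1=\gamma_2$.*

This case applies when no net current is drawn from the ends of the wire. Take identical contacts with $\omega_1=-\omega_2=eV$, and let $\gamma=I_{\rm dc}/2e$. Then

$$
\operatorname{Re}\Phi_\rho=\operatorname{Re}\Phi_\sigma=\gamma\tau_\varphi,\qquad
\tau_\varphi=4\big[\tau_\sigma-\tau_\rho+\tau_\rho\cos^2(\pi/g_\rho)\big]. \tag{24}
$$

The two terms of Eq. (21) are damped by exactly the same factor. Their beats, which are the oscillations of Ref. [1], keep their relative depth. The phase of the beats is changed by the replacement

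$$
eV(\tau_\sigma-\tau_\rho)\ \to\ \big[eV-2\gamma\sin(2\pi/g_\rho)\big](\tau_\sigma-\tau_\rho).
$$

Let $N=eV(\tau_\sigma-\tau_\rho)/2\pi$ count the beat periods, and put $G=I_{\rm dc}/V$ and $G_0=e^2/2\pi\hbar$. With $v_j=2v_F/g_j$, the damping factor is

$$
e^{-\gamma\tau_\varphi}=\exp\Big\{-2N\,\frac{G}{G_0}\Big[1+\frac{g_\rho}{2-g_\rho}\cos^2\frac{\pi}{g_\rho}\Big]\Big\}. \tag{25}
$$

The lowest-order theory is thus accurate over $N$ periods only if $G\ll G_0/2N$.

Since $\mu_1\mu_2\propto\gamma$, each term of Eq. (21) has modulus proportional to $\gamma e^{-\gamma\tau_\varphi}$. At fixed $V$ and $d$, this is maximal at $\gamma=1/\tau_\varphi$. Making the contacts more transparent beyond that point *reduces* the AC current, whereas the lowest-order result keeps growing.

*b. The case $\gamma_1\ne\gamma_2$.*

Equation (23) gives

$$
\operatorname{Re}(\Phi_\sigma-\Phi_\rho)=2(\gamma_2-\gamma_1)(\tau_\sigma-\tau_\rho)\cos^2(\pi/g_\rho).
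$$

The depth of the beats can now be tuned by the DC currents. If the distant contact carries the larger current, the spin term is enhanced relative to the charge term. In the opposite case it is suppressed.

## VI. DC-Josephson Effect

For $V_1=V_2$ the phase $\chi$ is constant. Equation (11) then describes a stationary supercurrent of amplitude $2|I_1|$, which flows in addition to $I_0$.

*a. Zero bias.* Here $\Phi=0$. For $1\le g_\rho<2$, the remainder in Eq. (11) is smaller than the scale $\mu^2d^{-2/g_\rho}$ of the critical current of Ref. [1] by a factor $d^{-\delta+o(1)}$. Under the conditions (9), the higher orders therefore leave the lowest-order law unchanged.

*b. Finite bias.* Take identical contacts and $eV_1=eV_2>0$. Equation (23) gives $\Phi_\sigma=\Phi_\rho$. The supercurrent amplitude $I_1$ is then the lowest-order one multiplied by the single factor

$$
\exp\big\{-\gamma\big[4(\tau_\sigma-\tau_\rho)+2\tau_\rho(1+e^{-2\pi i/g_\rho})\big]\big\}. \tag{26}
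$$

At zero temperature, the algebraic decay of the critical current is thus cut off exponentially. By Eq. (6), the decay length is proportional to $\mu^{-2}|V_1|^{-2/g_\rho}$ at low voltage.

## VII. Discussion

We have summed the tunneling series for the Josephson current through a biased, repulsive Luttinger liquid with separate spin and charge velocities. The sum is Eq. (11), and its remainder is smaller by a power of the distance. The lowest-order current of Ref. [1] is the limit $\gamma_id/v_F\to0$ of this expression. Outside that limit, Andreev shot noise damps both the AC and the DC Josephson effect.

The result has definite limits. It is asymptotic, for weak contacts and long wires as specified in Eq. (9), and we have not evaluated the constants in the remainder. It does not cover the transparent contacts of Refs. [2–5]. The contacts are switched on a finite number of flight times before the measurement. Equations (21)–(26) do not depend on that number, but we have not treated $t_0\to\infty$ at fixed $d$. We have not estimated the harmonics $|n|\ge2$.

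The model also omits normal backscattering, which is relevant for repulsive interactions [3,14]. It must remain weak at the energies of interest.

Within these limits, Eq. (25) can be tested directly. It relates the decay of the AC amplitude to the DC subgap conductance of the same device. It also shows that the spin-charge oscillations keep their relative depth in the presence of shot noise, provided the two contacts carry equal currents.
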